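\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\def\P{\mathcal P}\def\L{\mathcal L}\def\V{\mathcal V}\def\J{\mathcal J}
\def\S{\mathcal S}\def\F{\mathcal F}\def\G{\mathcal G}\def\Q{\mathcal Q}
\def\C{\mathcal C}\def\O{\mathcal O}\def\PP{\mathbb P}\def\ps{\mathsf p}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Uninflected scrolls over higher-dimensional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lanteri, Mallavibarrena and Piene proved that, in the range where inflection
points are expected, a scroll over a curve has none only if it is a balanced
rational normal scroll. We show that no new examples appear over surfaces, nor
over bases of any dimension that are not rationally connected. This holds for
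every order $k\ge2$ of osculation and every fibre dimension. Over an arbitrary
base we reach the same conclusion when $k$ is large. The resulting lower bound
for the ambient dimension of an uninflected scroll is sharp.
\end{abstract}

\section{Introduction}

Let $X\subset\PP^N=\PP(V)$ be a nondegenerate $n$-dimensional scroll over a
smooth complex projective variety $Y$ of dimension $m$, with $1\le m<n$. Let
$\pi\colon X\to Y$ be the projection and $\L$ the hyperplane bundle. Thus $X$
is the bundle $\PP(\V)$ of one-dimensional quotients of $\V=\pi_*\L$, which has
rank $r=n-m+1\ge2$. Fix $k\ge2$, and let $j_k\colon V_X\to\P^k_X(\L)$ be the
$k$-th jet map. The image of $j_{k,x}$ defines the $k$-th osculating space at
$x$.

In local coordinates $u$ on $Y$ and $v_2,\dots,v_r$ on the fibres, a section of
$\L$ has the form $g_1(u)+\sum_{i\ge2}v_ig_i(u)$. Its $k$-jet at the origin
consists of the $k$-jet of $g_1$ and the $(k-1)$-jets of the other $g_i$. Hence
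\[
\rk j_{k,x}\le r_k:=a+rb,\qquad\text{where}\quad
a=\binom{m+k-1}{k},\quad b=\binom{m+k-1}{m}=\frac{ak}m .
\]
We call $X$ \emph{uninflected} (of order $k$) if $\rk j_{k,x}=r_k$ for all
$x\in X$. The union of the $k$-th osculating spaces has dimension at most
$r_k+n-1$, so the property survives general projection down to
$\PP^{r_k+n-1}$. The classification problem therefore concerns the range
\begin{equation}\label{range}
N\le r_k+n-2,
\end{equation}
where inflection points are expected.

For $m=1$ we have $r_k=kn+1$. Lanteri, Mallavibarrena and Piene
\cite[Cor.~2]{LMP1}, extending results of Shifrin \cite{Sh} and of Piene and
Tai \cite{PT}, proved that the only uninflected scroll over a curve satisfying
\eqref{range} is the balanced rational normal scroll of degree $kn$. In
\cite{LMP2} they expressed the class of the inflectional locus over any base as
a Segre class. They made it explicit over abelian surfaces and threefolds. For
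$k=2$ they examined threefold scrolls over various classes of surfaces, and
excluded uninflected fourfold scrolls over $\PP^3$ and the quadric threefold.

The natural statement to aim for is that \emph{the balanced rational normal
scrolls are the only uninflected scrolls satisfying \eqref{range}, whatever the
base}. We prove it (Corollary~\ref{cor2}) in each of the following cases:
\begin{itemize}
\item[(a)] $m\le2$, with $k\ge2$ and $n$ arbitrary;
\item[(b)] $Y$ is not rationally connected, with $k\ge2$, $m$ and $n$ arbitrary;
\item[(c)] $Y$ is any variety of dimension $m\ge3$, either $n\ge2m$ or
$rk\ge50m^2$, and
\begin{equation}\label{star}
k\ge9,\qquad b\ge500\,k^2m^7 .
\end{equation}
\end{itemize}
Condition \eqref{star} holds for all but finitely many pairs $(m,k)$ with
$m\ge3$ and $k\ge9$, and for all $m\ge3$ once $k\ge10^7$. The constants have not
been optimized. In particular, for each $m$ the statement holds for all large
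$k$, uniformly in $Y$ and $n$. We do not prove it in full: rationally connected
bases of dimension at least $3$ outside (c) are not treated.

In each case with $m\ge2$ we show that the top Segre class of the osculating
bundle of an uninflected scroll is positive. For (b) we use the discriminant of
a form of degree $k$ (Theorem~\ref{thm1}). For (a) we combine an exact formula
with inequalities forced by the absence of inflection points
(Theorem~\ref{thm2}). For (c) we show that the first Chern class dominates the
other contributions (Theorem~\ref{thm3}).

\section{The theorems}

Put $\S=S^k\Omega_Y$ and $\J=\P_Y^{k-1}(\V)$, of ranks $a$ and $rb$. Pull back
to $X$ the sequence $0\to\S\otimes\V\to\P^k_Y(\V)\to\J\to0$, and push it out
along $\pi^*\V\to\L$. This gives a bundle $\P_k$ of rank $r_k$ and an exact
sequence
\begin{equation}\label{seq}
0\to\pi^*\S\otimes\L\to\P_k\to\pi^*\J\to0
\end{equation}
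(compare \cite[Thms.~1 and 2]{LMP2}). By the local description above, $X$ is
uninflected if and only if $V$ generates $\P_k$. Equivalently:
\begin{itemize}
\item[(U1)] $V$ generates $\J$;
\item[(U2)] for every $x\in X$, the leading terms of the sections in
$V\subset H^0(Y,\V)$ that vanish to order at least $k$ at $y=\pi(x)$ span the
fibre $\S_y\otimes\L_x$.
\end{itemize}
\emph{Until the corollaries, $X$ is assumed uninflected.} Write $L=c_1(\L)$,
$H=c_1(\V)$, $K=K_Y$ and $d=\deg X$. Segre classes are defined by
\[
s(\G)=c(\G^\vee)^{-1}=\exp\sum_{i\ge1}\ps_i(\G)/i,\qquad \ps_i=i!\,\ch_i,
\]
and $\G\langle T\rangle$ is the twist of $\G$ by a $\mathbb Q$-divisor $T$.

Let $Z=\PP(\P_k)$, with tautological class $\xi$. The morphism
$\psi\colon Z\to\PP^N$ defined by $V$ embeds the fibres of $Z\to X$ as the
osculating spaces. Set
\[
\nu=\xi^{\dim Z}=\int_Xs_n(\P_k).
\]
Then $\nu\ge0$, and $\nu>0$ exactly when $\dim\psi(Z)=\dim Z=r_k+n-1$.

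\begin{theorem}\label{thm1}
Let $f\colon Y\dashrightarrow B$ be a dominant rational map to a smooth
projective variety of dimension $g\ge1$. If $L+\frac kg\pi^*f^*K_B$ is big, then
$\nu>0$. In particular, $\nu>0$ if $Y$ is not rationally connected.
\end{theorem}

\begin{proof}
Let $Y^\circ$ be the domain of $f$; its complement has codimension at least
$2$. We omit pullbacks to $Z$ from the notation. Over $Y^\circ$, the composition
\[
S^k(f^*\Omega_B)\otimes\L\to\S\otimes\L\to\P_k\to\O_Z(\xi)
\]
is a section of $S^k(f^*T_B)\otimes\O_Z(\xi-L)$, that is, a family of forms of
degree $k$ in $g$ variables. Over a general $x\in X$ the first two maps are
injective on fibres, so every form occurs up to a scalar.

Since $k\ge2$, the discriminant is a nonzero $SL_g$-invariant polynomial of
degree $\epsilon=g(k-1)^{g-1}>0$ in the coefficients of the form. (For $g=1$ it
is the coefficient itself.) Applying it gives a nonzero section of the line
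bundle of class
\[
\epsilon\bigl(\xi-L-\tfrac kg f^*K_B\bigr).
\]
This section extends to $Z$. Let $E$ be its divisor of zeros.

If $\nu=0$, then through a general point of $Z$ there is a curve $C$ with
$\xi\cdot C=0$. We have $E\cdot C\ge0$, hence
$(L+\frac kgf^*K_B)\cdot C\le0$. But $\psi$ is injective on the fibres of
$Z\to X$, so $C$ maps onto a curve through a general point of $X$. A big divisor
has positive degree on such a curve, a contradiction.

If $Y$ is not rationally connected, take for $f$ its maximal rationally
connected fibration. Then $g\ge1$ and $B$ is not uniruled \cite{GHS}, so $K_B$ is
pseudoeffective \cite{BDPP}. Hence $f^*K_B$ is pseudoeffective, and
$L+\frac kg\pi^*f^*K_B$ is big.
\end{proof}

For rationally connected bases we need a formula for $\nu$. We have
$\pi_*L^{r-1+\beta}=s_\beta(\V)$ and
\begin{equation}\label{twist}
s_j(\S\otimes\L)=\sum_\alpha\binom{a-1+j}{j-\alpha}s_\alpha(\S)L^{j-\alpha}.
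\end{equation}
Put $q=a+r-1$, $\nu'=\nu/\binom{a+r-2}{a-1}$ and
$(t)_i=t(t+1)\cdots(t+i-1)$. Then \eqref{seq} gives
\begin{equation}\label{nu}
\nu'=\sum_{\alpha+\beta+\gamma=m}\frac{(q)_{\alpha+\beta}}{(a)_\alpha(r)_\beta}
\int_Ys_\alpha(\S\langle T\rangle)\,s_\beta(\V\langle-T\rangle)\,s_\gamma(\J).
\end{equation}
Here $T$ is any $\mathbb Q$-divisor on $Y$, since
$\S\otimes\L=\S\langle T\rangle\otimes\L\langle-T\rangle$. We shall also use
\[
c_1(\S)=\frac{ak}mK,\qquad c_1(\J)=b\Bigl(H+\frac{r(k-1)}{m+1}K\Bigr).
\]
The first part of the next lemma is the usual passage from jets to Seshadri
constants \cite{De}.

\begin{lemma}\label{lem1}
\begin{itemize}
\item[\rm(i)] $H\cdot C\ge rk$ for every curve $C\subset Y$. If $Y=\PP^m$, then
$\V(-k)$ is nef on every line. If $m=2$, then $H^2\ge r^2k^2$ and
$d\ge k^2r(r+1)/2$.
\item[\rm(ii)] $\Omega_Y\langle2H/r\rangle$ is nef.
\end{itemize}
\end{lemma}

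\begin{proof}
(i) Let $\sigma$ be the blow-up of a point $y\in Y$, with exceptional divisor
$\Delta$, and let $\G=\sigma^*\V(-k\Delta)$. By (U2), the tautological bundle on
$\PP(\G)$ has no base point over $\Delta$. So it has nonnegative degree on
curves meeting the preimage of $\Delta$. On the other curves it has the same
degree as $\L$. Hence $\G$ is nef.

Restricting $\G$ to the strict transform of a curve through $y$ gives the first
two assertions. For $m=2$ we have $c_1(\G)^2=H^2-r^2k^2\ge0$ and
$s_2(\G)=d-k^2r(r+1)/2\ge0$.

(ii) Pull back $0\to\Omega_Y\otimes\V\to\P^1_Y(\V)\to\V\to0$ to $\PP(\Omega_Y)$,
and push out along $\Omega_Y\to\O(1)$. The resulting bundle is globally
generated by (U1). Its first Chern class $2H+r\,c_1(\O(1))$ is therefore nef.
\end{proof}

\begin{theorem}\label{thm2}
If $m=2$, then $\nu>0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm1} we may assume that $Y$ is rational. It suffices to show
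that $\nu\neq0$. Here $a=k+1$, $b=k(k+1)/2$ and $q=k+r$. Put $e=c_2(Y)=12-K^2$
and
\[
p=rb,\quad \Lambda=p(r+1)+q(q+1),\quad
u=\frac{p(k-1)(k+2)}{18},\quad v=\frac{q(q+1)k}{12},
\]
\[
G=\frac H{rk},\qquad A_1=kG+\frac{k-1}3K,\qquad A_2=kG+\frac k2K,\qquad
\delta=\frac{2d}{r(r+1)}-k^2G^2 .
\]
The splitting principle gives $c_1(\J)=pA_1$ and
\begin{align*}
2s_2(\J)&=p(p+1)A_1^2+p(r+1)\delta+u(K^2-3e),\\
2s_2(\S)&=a(a+1)\bigl(k^2K^2/4+k(K^2-4e)/12\bigr).
\end{align*}
Since $s_2(\V)=d$, formula \eqref{nu} with $T=0$ becomes
\begin{equation}\label{surf}
2\nu'=(pA_1+qA_2)^2+pA_1^2+qA_2^2+\Lambda\delta+u(K^2-3e)+v(K^2-4e).
\end{equation}
By Lemma~\ref{lem1}, $G^2\ge1$ and $G\cdot C\ge1$ for all curves $C$. Moreover
$d_0:=d-k^2r(r+1)/2$ is a nonnegative integer, and
\[
\delta=\delta_0+k^2(1-G^2),\qquad \delta_0=\frac{2d_0}{r(r+1)}\ge0 .
\]
We always have $p\ge6$, $q\ge4$ and $p\ge3q/2$. For $k\ge3$ we have
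$5\le q\le5rk/6$, hence $p\ge12q/5$.

\medskip
\emph{Case 1: $Y$ is neither $\PP^2$ nor a Hirzebruch surface.} Every
$K$-negative extremal ray is spanned by a $(-1)$-curve, so $R=G+K$ is nef by the
cone theorem. The classes $A_1,A_2$ are nonnegative combinations of $G$ and $R$,
and $pA_1+qA_2=xG+x'R$ with
\[
x=\frac{p(2k+1)}3+\frac{qk}2,\qquad x'=\frac{p(k-1)}3+\frac{qk}2 .
\]
Hence
\[
2\nu'\ge(xG+x'R)^2+\Lambda k^2(1-G^2)+(4u+5v)(G-R)^2-36u-48v .
\]
We claim that the coefficients of $G^2$, $G\cdot R$ and $R^2$ on the right are
nonnegative. Write
\begin{equation}\label{x2}
x^2=\frac{p^2(2k+1)^2}9+\frac{pqk(2k+1)}3+\frac{q^2k^2}4 .
\end{equation}
The first term is at least $2rpk^2\ge k^2p(r+1)$. The other two add up to at
least $5k^2q^2/4\ge k^2q(q+1)$. So $x^2\ge\Lambda k^2$. Also
\[
xx'\ge\frac{p^2(2k+1)(k-1)}9+\frac{pqk(2k+1)}6\ge4u+5v,
\]
term by term. This proves the claim, and $G^2\ge1$ now gives
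\[
2\nu'\ge x^2-32u-43v .
\]
For $k=2$ the right side is $(173r^2-199r-234)/6>0$. For $k\ge3$ the first term
of \eqref{x2} is at least $32u$, and the second is at least $28q^2k/5>43v$.

\medskip
\emph{Case 2: $Y$ is a Hirzebruch surface.} Now $R=G+K/2$ is nef, and
$z=-K\cdot R\ge0$ because $-K$ is effective. We have $A_1=kR-(k+2)K/6$, $A_2=kR$
and $G^2=R^2+z+2$. So
\[
2\nu'=\Lambda\delta_0+B_0+B_1z+k^2p(p+2q-r)R^2,
\]
where
\[
B_0=\tfrac29p(p+1)(k+2)^2-\Lambda k^2-4u-8v,\qquad
B_1=\tfrac13p(p+q+1)k(k+2)-\Lambda k^2 .
\]
Let $k\ge3$. Then $r+1\le3p/(k(k+1))$ and $q(q+1)\le\frac{10}3p^2/(k+1)^2$, so
\[
\Lambda k^2+8v\le\frac{19k}{3(k+1)}\,p^2
<p^2\min\bigl\{\tfrac13k(k+2),\ \tfrac29(k+2)^2\bigr\}.
\]
Since also $4u\le\frac29p(k+2)^2$, both $B_0$ and $B_1$ are positive.

For $k=2$ we find $B_0=(44r^2-92r-96)/3$ and $B_1=16r^2-8r-24$, both positive
when $r\ge3$. Finally, for $k=r=2$ the nef divisor $R'=4R$ is integral, and
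\[
\nu=19d_0-52+9(-K\cdot R')+27R'^2 .
\]
If $\nu=0$, then $d_0\equiv7\pmod9$. So $d_0\ge7$, and the right side is
positive, a contradiction.

\medskip
\emph{Case 3: $Y=\PP^2$.} Write $\deg H=rk+c$, where $c\ge0$ is an integer. Then
$A_1$ and $A_2$ have degrees $1+c/r$ and $c/r-k/2$. Thus
$2\nu'=\Lambda\delta_0+f(c)$, where $f(c)=C_0+C_1c+C_2c^2$ and
\begin{align*}
C_0&=\tfrac14k(r-1)\bigl((k^3-1)(r-1)+k-1\bigr),\\
C_1&=r(b+1)k(k-2)+k^3-k(k+2)b-4k^2-2k-6kb/r,\\
C_2&=b(b+1)+2kb/r .
\end{align*}
For $k=2$ this reads
\[
f(c)=\tfrac12(r-1)(7r-6)+12(1+1/r)\,c(c-3),
\]
which is positive unless $c\in\{1,2\}$ and $r\in\{2,3\}$. In those cases $2\nu'$
equals $38d_0/3-32$ for $r=2$, and $11d_0-17$ for $r=3$. Neither is zero.

Let $k\ge3$. The numbers $C_0$, $C_1+C_2$ and $C_1+2C_2$ increase with $r$, and
for $r=2$
\begin{align*}
C_1+2C_2&=b(2k^2-6k+2)+k(k^2-2k-6),\\
C_1+C_2&=\tfrac12b(3k^2-15k+2)+k(k^2-2k-6).
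\end{align*}
The first is positive, so $f(c)>0$ for $c\ne1$. The second is positive for
$k\ge5$. Further, $f(1)=24$ for $(k,r)=(4,2)$, and $f(1)=57$ for $(k,r)=(3,3)$.
The only remaining case is $(k,r,c)=(3,2,1)$, where $2\nu'=22d_0-36\neq0$.
\end{proof}

We now assume $m\ge3$. Let $\C\subset H^*(Y,\mathbb R)$ be the convex cone
generated by all products of Schur classes of nef $\mathbb Q$-twisted bundles,
not necessarily the same bundle in each factor. By the Fulton--Lazarsfeld
theorem on cone classes, the elements of $\C$ of top degree are nonnegative
(\cite{FL}; see \cite[\S5]{RT} for the nef twisted version). As in \cite{DPS},
we use this to bound Chern numbers.

Fix a nef $\mathbb Q$-divisor $D$. For a class $\omega$ of codimension $i$ and a
real number $t\ge0$, write $\omega\prec t$ if $tD^i\pm\omega\in\C$. For a mixed
class $\omega$ and a power series $\varphi(z)$ with nonnegative coefficients,
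write $\omega\prec\varphi$ if this holds degree by degree. The relation is
compatible with sums and products, because $\C$ is closed under both.

If $\G$ is nef and $c_1(\G)\prec t$, then $\ps_i(\G)\prec t^i$. Indeed, $\ps_i$
is an alternating sum of distinct Schur classes, and each Schur class of degree
$i$ occurs in $c_1^i$ with coefficient at least $1$.

Given $T$, put $M=\frac kmK+T$. For $0\le\beta\le m$ put
\[
D_\beta=c_1(\J)+(q+\beta)M,\qquad
\Theta_\beta=\Bigl[s(\J)\sum_\alpha\frac{(q+\beta)_\alpha}{(a)_\alpha}
s_\alpha(\S\langle T\rangle)\Bigr]_{m-\beta}.
\]
Then \eqref{nu} reads
\begin{equation}\label{nu2}
\nu'=\sum_{\beta=0}^m\frac{(q)_\beta}{(r)_\beta}
\int_Ys_\beta(\V\langle-T\rangle)\,\Theta_\beta .
\end{equation}

\begin{lemma}\label{lem2}
Assume \eqref{star}, and that $D=D_\beta$ is nef. Let $U$ be a
$\mathbb Q$-divisor such that $\Omega_Y\langle U\rangle$ is nef. Suppose that
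\[
H\prec h,\qquad U\prec w_1,\qquad K+mU\prec w_2,\qquad M\prec w:=k(w_1+w_2),
\]
and that $W:=h+rw\le6k(m+1)^2/b$. Then
\[
\Theta_\beta-\frac{D^{m-\beta}}{(m-\beta)!}\prec\frac1{2\,(m-\beta)!}.
\]
\end{lemma}

\begin{proof}
Put $q'=q+\beta$ and $\S_0=\S\langle-kK/m\rangle$, so that $c_1(\S_0)=0$ and
$\S\langle T\rangle=\S_0\langle M\rangle$. The twisting rule \eqref{twist} gives
\[
\sum_\alpha\frac{(q')_\alpha}{(a)_\alpha}s_\alpha(\S_0\langle M\rangle)
=\sum_\alpha\frac{(q')_\alpha}{(a)_\alpha}s_\alpha(\S_0)(1-M)^{-q'-\alpha}.
\]
Hence $\Theta_\beta=[e^D\,\Xi]_{m-\beta}$, where
\[
\Xi=\exp\Bigl(\sum_{i\ge2}\frac{\ps_i(\J)+q'M^i}i\Bigr)
\sum_\alpha\frac{(q')_\alpha}{(a)_\alpha}s_\alpha(\S_0)(1-M)^{-\alpha}.
\]

Let $\G=\Omega_Y\langle U\rangle$. The identity
\[
\sum_j\ch(S^j\G)\,t^j=\exp\sum_{l\ge1}\frac{t^l}l
\Bigl(m+\sum_{i\ge1}\frac{l^i\,\ps_i(\G)}{i!}\Bigr)
\]
shows that $\ch(S^j\G)$ is a series in the $\ps_i(\G)$ with nonnegative
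coefficients. We majorize it by replacing $\ps_i(\G)$ with $(w_2z)^i$, that is,
by taking Chern roots $w_2z,0,\dots,0$. This gives
$\ch(S^j\G)\prec\rk(S^j\G)\,e^{jw_2z}$, and so
\[
\ch(S^j\Omega_Y)\prec\rk(S^j\Omega_Y)\,e^{wz}\qquad(j\le k).
\]
Since $\V$ is nef, $\ch(\V)\prec r-1+e^{hz}$. As
$\ch(\J)=\ch(\V)\sum_{j<k}\ch(S^j\Omega_Y)$, we obtain
\[
\ps_i(\J)\prec b\bigl((r-1)w^i+(h+w)^i\bigr)\le bW^i .
\]
Also $kK/m=c_1(\S)/a\prec w$, so $\ps_i(\S_0)\prec a(2w)^i$, while
$\ps_1(\S_0)=0$. Finally $q'\le ar$, whence $q'M^i\prec aW^i$ and
$(q')_\alpha/(a)_\alpha\le r^\alpha$. Altogether
\[
\Xi\prec\varphi(z):=\exp\sum_{i\ge2}\frac1i
\Bigl((a+b)(Wz)^i+a\Bigl(\frac{2Wz}{1-Wz}\Bigr)^i\Bigr).
\]

By \eqref{star} we have $mW\le1/6$. For $0\le t\le1/2$ we have
$\sum_{i\ge2}t^i/i\le t^2$. Using $a=bm/k$, $k\ge9$ and $m\ge3$, we get
\[
\log\varphi(m)\le(b+10a)m^2W^2\le\tfrac32bm^3W^2\le171\,k^2m^7/b<0.35 .
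\]
Thus $\varphi(m)<3/2$. With $j=m-\beta$, the class
$\Theta_\beta-D^j/j!=\sum_{i\ge1}\Xi_iD^{j-i}/(j-i)!$ is majorized by
$(\varphi(m)-1)/j!$, which proves the lemma.
\end{proof}

Bundles of small degree on $\PP^m$ need a separate argument. It adapts the
method of Chern polynomials on the flag variety, used for uniform bundles in
\cite{EHS}. Let $\ell$ denote the hyperplane class of $\PP^m$.

\begin{lemma}\label{lem3}
Let $\F$ be a bundle of rank $r$ on $\PP^m$ that is nef on every line. Suppose
that $c_1(\F)=c\ell$, with $c\ge1$ and $c+r\le m+1$. Write
$c(\F)=\prod_{i=1}^r(1+\rho_i\ell)$ with $\rho_i\in\mathbb C$. Then
$\sum|\rho_i|\le2(c+r)$.
\end{lemma}

\begin{proof}
As $\Gamma$ runs over the lines, the spaces $H^0(\F(-1)|_\Gamma)$ and
$H^0(\F|_\Gamma)$ form bundles $\Q'$ and $\Q$ on the Grassmannian, of ranks $c$
and $c+r$. On the variety of flags (point, line), let $\mathcal N$ be the kernel
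of the evaluation $H^0(\O_\Gamma(1))\to\O(1)$. We have an exact sequence
\[
0\to\Q'\otimes\mathcal N\to\Q\to\F\to0 .
\]
Put $x=\ell$ and $y=c_1(\mathcal N)$. The cohomology ring of the flag variety is
$\mathbb C[x,y]/(h_m,h_{m+1})$, where $h_i=x^i+x^{i-1}y+\dots+y^i$. Classes from
the Grassmannian are represented by symmetric polynomials.

Represent $\sum c_i(\Q')t^{c-i}$ and $\sum c_i(\Q)t^{c+r-i}$ by homogeneous
polynomials $Q'(t;x,y)$ and $Q(t;x,y)$, symmetric in $x,y$. Since $c+r\le m+1$,
there is a constant $\kappa$ such that
\[
Q'(t+y;x,y)\prod_i(t+\rho_ix)\equiv Q(t;x,y)+\kappa h_{m+1}\pmod{h_m}.
\]
Let $\zeta=e^{2\pi\sqrt{-1}/(m+1)}$. Evaluate at $(x,y)=(1,\zeta)$ and
$(\zeta,1)$, where $h_m$ vanishes and the right side takes the same value.
Writing $Q'(t;1,\zeta)=\prod_{j=1}^c(t+\tau_j-\zeta)$, we obtain an equality of
multisets
\[
\{\rho_i\}\cup\{\tau_j\}=\{\zeta\rho_i\}\cup\{\tau_j+1-\zeta\}.
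\]
So there is a permutation of these $c+r$ numbers that multiplies each $\rho_i$
by $\zeta$ and adds $1-\zeta$ to each $\tau_j$.

Consider a cycle containing $\mu$ of the $\rho$'s and $\gamma$ of the $\tau$'s.
Then $1\le\mu\le r\le m+1-c$. Going once around the cycle from $\rho_i$ shows
that $(1-\zeta^\mu)\rho_i/(1-\zeta)$ is a sum of $\gamma$ roots of unity. Thus
\[
|\rho_i|\le\gamma\,\frac{|1-\zeta|}{|1-\zeta^\mu|}\le\frac{2\gamma}{\mu'},
\qquad\mu'=\min\{\mu,\,m+1-\mu\}.
\]
Either $\mu'=\mu$ or $\mu'\ge c\ge\gamma$. In both cases the cycle contributes
at most $2(\gamma+\mu)$ to $\sum|\rho_i|$.
\end{proof}

\begin{theorem}\label{thm3}
Assume $m\ge3$ and \eqref{star}. If $n\ge2m$ or $rk\ge50m^2$, then $\nu>0$.
\end{theorem}

\begin{proof}
Note that $n\ge2m$ means $r\ge m+1$. Suppose that $T=0$, that $D_0$ is ample,
and that Lemma~\ref{lem2} applies for every $\beta$. Since $s_\beta(\V)\in\C$,
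every term of \eqref{nu2} is then nonnegative, and $\nu'\ge D_0^m/(2\,m!)>0$. We
verify these conditions in the first two cases below.

\medskip
\emph{Case 1: $Y\not\cong\PP^m$.} Every $K$-negative extremal ray is spanned by
a curve $C$ with $-K\cdot C\le m$ (\cite{CMSB}; see also \cite{FJLR}). By
Lemma~\ref{lem1}(i) and the cone theorem, $H^+=H+\frac{rk}mK$ is nef. With $T=0$
we have $D_\beta=b\bigl((1-\eta)H+\eta H^+\bigr)$, where
\[
1-\eta=\frac1{m+1}+\frac m{k(m+1)}-\frac m{rk}-\frac{r-1+\beta}{rb}.
\]
The last fraction is at most $m/b$. Under either hypothesis on $r$ it follows
that $\frac1{2(m+1)}\le1-\eta\le\frac12$. So $D_\beta$ is ample, and both $H$
and $H^+$ are majorized by $h=2(m+1)/b$. Hence $K=\frac m{rk}(H^+-H)\prec mh/r$.

By Lemma~\ref{lem1}(ii) we may take $U=2H/r$, $w_1=2h/r$ and $w_2=3mh/r$. Then
$M\prec kh/r\le w$, and $W\le3k(m+1)h=6k(m+1)^2/b$.

\medskip
In the remaining cases $Y=\PP^m$. Write $H=(rk+c)\ell$ with $c\ge0$, so that
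$c_1(\J)=b(c+r)\ell$. We take $U=2\ell$, since $\Omega_Y(2)$ is globally
generated. If $\ell\prec\lambda$, we may use $h=k(c+r)\lambda$, $w_1=2\lambda$
and $w_2=(m-1)\lambda$. Then
\begin{equation}\label{W}
W\le k(m+2)(c+r)\lambda,
\end{equation}
and $M\prec w$ both for $T=0$ and for $T=k\ell$.

\medskip
\emph{Case 2: $Y=\PP^m$ and $c+r\ge m+2$.} With $T=0$,
\begin{align*}
\deg D_\beta&=b(c+r-m-1)-(r-1+\beta)\frac{k(m+1)}m\\
&\ge(c+r)\Bigl(\frac b{m+2}-4k\Bigr)\ge\frac{b(c+r)}{2(m+2)} .
\end{align*}
So we may take $\lambda=2(m+2)/(b(c+r))$, and \eqref{W} gives
$W\le2k(m+2)^2/b\le6k(m+1)^2/b$.

\medskip
\emph{Case 3: $Y=\PP^m$ and $c+r\le m+1$.} Take $T=k\ell$ and $\F=\V(-k)$. Then
$M=-k\ell/m$, and
\[
t_\beta:=\deg D_\beta=b(c+r-1)-(r-1+\beta)k/m
\]
satisfies $b(c+r)/3\le t_\beta\le t_0$. By \eqref{W}, Lemma~\ref{lem2} applies.
Identifying classes with their degrees, we get
\[
\Theta_0\ge\frac{t_0^m}{2\,m!},\qquad
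|\Theta_\beta|\le\frac{3\,t_0^m}{2\,m!}\Bigl(\frac m{t_0}\Bigr)^\beta .
\]
By Lemma~\ref{lem1}(i), $\F$ is nef on every line. If $c=0$, then $\F$ is
trivial on every line, hence trivial \cite[Ch.~I, Thm.~3.2.1]{OSS}. In that case
$\nu'=\Theta_0>0$.

If $c\ge1$, then $r\le m$, so $rk\ge50m^2$ by hypothesis. Lemma~\ref{lem3} gives
$|s_\beta(\F)|\le(2(c+r))^\beta$, and we have
$(q)_\beta/(r)_\beta\le(2a/r)^\beta$. Therefore \eqref{nu2} gives
\[
\nu'\ge\frac{t_0^m}{2\,m!}\Bigl(1-3\sum_{\beta\ge1}\theta^\beta\Bigr),\qquad
\theta=\frac{4am(c+r)}{r\,t_0}\le\frac{12m^2}{rk}<\frac14 .
\]
Hence $\nu'>0$.
\end{proof}

Let us check the assertions about \eqref{star} made in the introduction. If
$\min\{m,k-1\}\ge10$, then $b\ge\binom{m+k-1}{10}$, which outgrows $k^2m^7$. In
the other cases with $m\ge3$ and $k\ge9$, one of $m,k$ is bounded, and we use
$b\ge k^3/6$ or $b\ge m^8/8!$. So there are only finitely many exceptions. For
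$k\ge10^7$, condition \eqref{star} holds when $m=3$, and $b/m^7$ increases with
$m\ge3$.

\begin{corollary}\label{cor1}
Let $X\subset\PP^N$ be an uninflected scroll with $m\ge2$, satisfying one of
{\rm(a)}, {\rm(b)}, {\rm(c)}. Then the union of its $k$-th osculating spaces has
dimension exactly $r_k+n-1$. In particular $N\ge r_k+n-1$. This bound is
attained for all $Y$, $n$ and $k$ in question.
\end{corollary}

\begin{proof}
The first two assertions follow from Theorems~\ref{thm1}, \ref{thm2} and
\ref{thm3}. For the last, let $\mathcal A$ be very ample on $Y$. The bundle
$\V=(\mathcal A^{\otimes k})^{\oplus r}$ has all its $k$-jets generated by
global sections, so $\PP(\V)$ is uninflected in its complete embedding. A
general centre of projection onto $\PP^{r_k+n-1}$ misses the osculating spaces.
It also misses the secant variety, because $2n+1\le r_k+n-1$. The projection is
then an uninflected scroll.
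\end{proof}

\begin{corollary}\label{cor2}
Let $X\subset\PP^N$ be any scroll satisfying one of {\rm(a)}, {\rm(b)},
{\rm(c)}, with $r_k-1\le N\le r_k+n-2$. Then either $X$ is the balanced rational
normal scroll of degree $kn$ in $\PP^{(k+1)n-1}$, or the locus where
$\rk j_{k,x}<r_k$ is nonempty, of codimension at most $N+2-r_k$.
\end{corollary}

\begin{proof}
Suppose that the locus is empty. Then $m=1$ by Corollary~\ref{cor1}, and
\cite[Cor.~2]{LMP1} identifies $X$. If it is nonempty, the bound is the usual
one for the degeneracy locus of $V_X\to\P_k$.
\end{proof}

\section{Examples}

We first compare \eqref{surf} with known numbers. For $m=k=r=2$ it reads
\[
\nu=19d+27H^2+99H\cdot K+68K^2-26c_2(Y).
\]
Over an abelian surface this is the count $19d+27H^2$ of flexes found in
\cite[\S3]{LMP2}. For $X=\PP^2\times\PP^1\subset\PP^{11}$, embedded by
$\O(2,1)$, it gives $\nu=6$. Indeed, a general point of $\PP^{11}$ determines a
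pencil of conics. The second osculating spaces through the point correspond to
the six lines contained in the three singular members.

\medskip
The assumption $k\ge2$ is needed. The Segre threefold
$\PP^2\times\PP^1\subset\PP^5$ is a scroll over a surface, with
$\rk j_{1,x}=r_1=4$ everywhere and $N=r_1+n-2$.

\medskip
One cannot replace maximal rank by constant rank. Let $B_j$ be the space of
binary forms of degree $j$, and let $\PP^m$ be the space of lines in $B_m$. The
map $f\mapsto f^k$ embeds $\PP^m$ in $\PP^{km}$. For $i\le k$, its $i$-th
osculating space at $f$ corresponds to $f^{k-i}B_{im}$. Hence
$(f,e)\mapsto f^k\otimes e$ embeds $X=\PP^m\times\PP^1$ in $\PP^{2km+1}$ as a
scroll over $\PP^m$, whose $k$-th osculating spaces correspond to
\[
B_{km}\otimes e+fB_{(k-1)m}\otimes\mathbb C^2 .
\]
The rank of $j_k$ is therefore $s=2km-m+2$ at every point, and $N=s+n-2$. For
$m=1$ this is the balanced surface scroll. For $m\ge2$ it is a scroll with
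constant osculating dimension in the analogous range, but $s<r_k$.

\end{document}
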